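\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\sg}{\mathsf{g}}

\begin{document}

\title[Limits of the Sinkhorn geometry]{Vanishing Regularization Limits for the Riemannian Geometry of the Sinkhorn Divergence}
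\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hessian of the Sinkhorn divergence defines a geodesic distance between probability measures, introduced by Lavenant, Luckhardt, Mordant, Schmitzer, and Tamanini. They left open whether it tends to the $2$-Wasserstein distance as the regularization $\eps$ vanishes. We prove that it does. On every compact convex subset of $\R^d$, the two distances differ by at most $\sqrt{2d\eps}$ for all pairs of measures, and this order is optimal in both $d$ and $\eps$. The lower bound comes from an exact inequality: the distance dominates a Gaussian-smoothed Wasserstein distance. On nonconvex sets, the limit is the Wasserstein distance of the intrinsic metric, and geodesics converge. The set may also be replaced by any point cloud with fill distance $o(\sqrt\eps)$, a condition that cannot be relaxed to $O(\sqrt\eps)$. The proofs differentiate the Schr\"odinger system with respect to the marginal and express the Hessian as a constrained minimum of Fisher information.
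\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
The $2$-Wasserstein distance between probability measures on $\R^d$ is
\[
\sW_2(\mu_0,\mu_1)=\Big(\inf_{\pi\in\Pi(\mu_0,\mu_1)}\int |x-y|^2\,d\pi\Big)^{1/2},
\]
where $\Pi(\mu_0,\mu_1)$ is the set of couplings. Much of its usefulness comes from its Riemannian structure. It is the geodesic distance of a metric tensor that assigns the kinetic energy $\int|\nabla\phi|^2d\mu$ to the tangent vector $-\mathrm{div}(\mu\nabla\phi)$ \cite{BB00,Ott01,AGS08}.

In computation and statistics, $\sW_2^2$ is often replaced by the entropic optimal transport (EOT) cost \cite{Cut13,Leo14} or by its centered version, the Sinkhorn divergence \cite{FSV19}:
\begin{align*}
\sS_\eps(\mu_0,\mu_1)&=\inf_{\pi\in\Pi(\mu_0,\mu_1)}\int|x-y|^2\,d\pi+\eps\,\mathsf D_{\mathsf{KL}}(\pi\|\mu_0\otimes\mu_1),\\
\bar\sS_\eps(\mu_0,\mu_1)&=\sS_\eps(\mu_0,\mu_1)-\tfrac12\sS_\eps(\mu_0,\mu_0)-\tfrac12\sS_\eps(\mu_1,\mu_1).
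\end{align*}
The divergence is smooth in the marginals, and its second derivative on the diagonal governs its null limit distribution \cite{GKRS24,GLN22}. Its square root is not a distance, however. To restore a geometry, \cite{LLMST24} took this second derivative as a metric tensor on the probability measures over a compact set $\calX$. We write $\sd_\eps^\calX$ for the resulting geodesic distance. It metrizes weak convergence, it is equivalent to a reproducing kernel norm, and translations are among its geodesics.

The construction is meant to be a regularization of Wasserstein geometry, so the basic question is whether $\sd^\calX_\eps\to\sW_2$ as $\eps\to0$. This is supported in \cite{LLMST24} by a formal computation of the tensor at smooth densities, but not proved. It does not follow from $\bar\sS_\eps\to\sW_2^2$. The distance is an infimum over paths, and the competing paths may be singular and may oscillate at the scale $\sqrt\eps$, where the tensor is far from the kinetic energy. Such oscillations are known to create shortcuts for other approximations of $\sW_2$ \cite{GKM20}. What is needed is control of the Hessian that is uniform over all measures.

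\subsection{Contributions}
We answer the question, with no regularity assumption on the measures. For convex $\calX$ we show that
\begin{equation}\label{eq:intro}
-\sqrt{2d\eps}\le \sd_\eps^\calX(\mu_0,\mu_1)-\sW_2(\mu_0,\mu_1)\le\tfrac14\sqrt{d\eps},
\end{equation}
and that the order $\sqrt{d\eps}$ is attained by a fixed pair of measures. Under finite Fisher information the error is $O(\eps)$, with a dimension-free constant. The left inequality in \eqref{eq:intro} follows from the fact that convolution with $N(0,\frac\eps2I)$ is a $1$-Lipschitz map from $\sd_\eps^\calX$ to $\sW_2$.

We then identify the limit on nonconvex sets. Although $\bar\sS_\eps$ involves only Euclidean distances, $\sd_\eps^\calX$ converges to the Wasserstein distance of the shortest-path metric of $\calX$, and its geodesics converge as well. The same holds when the measures and paths are confined to an arbitrary subset $\calX_\eps$ with fill distance $o(\sqrt\eps)$. It fails on the lattice of spacing $c\sqrt\eps$ for every $c>0$.

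Our starting point is the idea of \cite{GKRS24}. One regards the marginal as an element of the dual of a H\"older space, differentiates the Schr\"odinger system by the implicit function theorem, and obtains the second-order behavior of $\bar\sS_\eps$ from the derivative of the potential. That paper works at fixed $\eps$, where it suffices to know that the linearized system is invertible. Here the inverse operators degenerate as $\eps\to0$, so we avoid estimating them. We read the linearized system as an orthogonality relation for a triple $(X,Z,Y)$, consisting of the EOT coupling of $\mu$ with itself and a Gaussian midpoint. The tensor becomes the least Fisher information among perturbations with a prescribed effect on $Z$ and no effect on $X$ and $Y$. Explicit perturbations then give upper bounds, and explicit test functions give lower bounds.

\subsection{Literature review}
Differentiability of the Schr\"odinger system was studied in \cite{CL20,GKRS24,GLN22,CCL24}. An explicit Hessian of the Sinkhorn divergence appears in \cite{GLN22,LLMST24}, and the change of variables behind its coordinates goes back to \cite{FSV19}. The closest earlier work is \cite{LLMST24}, whose comparison estimates are for fixed $\eps$; see Remark~\ref{rem:LLMST}. Gradient flows in this geometry are studied in \cite{HL25}, and the recent preprint \cite{MX26} concerns convergence of the Sinkhorn Riemannian metric for finitely supported measures. We are not aware of an earlier result on the limit of the distance for general measures. The expansions of $\sS_\eps$ and $\bar\sS_\eps$ in \cite{CT21,CRL20} treat a fixed pair of regular marginals and do not control an infimum over paths.

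Convergence to $\sW_2$ has been proved for discrete transport distances \cite{GM13,GKM20,GT20} and for nonlocal ones \cite{SW23}. Smoothing a path before comparing actions is a familiar step in that literature. The Gaussian-smoothed Wasserstein distance has its own statistical theory; see \cite{GKNR24} and its references. Three further ingredients are borrowed. The triple $(X,Z,Y)$ is the Schr\"odinger bridge at times $0,\frac12,1$ \cite{Leo14}. Projection onto scores that preserve both marginals is used in semiparametric statistics \cite{BRW91}. The second-moment identity in Section~\ref{sec:proof-lower} is a probabilistic form of the Newman--Shapiro isometry \cite{NS66}.

\subsection{Organization}
Section~\ref{sec:background} defines the distance and the bridge. Section~\ref{sec:main} states the limit theorems. Section~\ref{sec:diff} contains the differentiability result and the estimates on the tensor. Proofs are in Section~\ref{sec:proofs}, and Section~\ref{sec:discussion} discusses what remains open. The Appendix holds an auxiliary proof and a standard fact about the continuity equation.

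\subsection{Notation}
We write $\calP(\calX)$ for the Borel probability measures on $\calX$, $|\cdot|$ for the Euclidean norm, and $\|\cdot\|_p$ for the $L^p$ norm of a random variable. The mean-zero subspace of $L^2(\mu)$ is $L^2_0(\mu)$. For a closed ball $\calB$, the dual of $\calC^2(\calB)$ is $\calC^2(\calB)^*$, and $m(f)$ is the action of $m$ on $f$. If $\mu$ has a density $\rho$ with $\sqrt\rho\in H^1(\R^d)$, its Fisher information is $\calI(\mu)=\int|\nabla\log\rho|^2d\mu$; otherwise $\calI(\mu)=\infty$. Constants $C_d$ depend only on $d$. Throughout,
\[
\sigma^2=\eps/8,\qquad \tilde\mu=\mu*N(0,\tfrac\eps2I)=\mu*N(0,4\sigma^2I).
\]

\section{Background and Preliminaries}\label{sec:background}

\subsection{EOT potentials}
Let $k(x,y)=e^{-|x-y|^2/\eps}$, and let $\mu$ be a compactly supported probability measure. The symmetric Schr\"odinger system
\begin{equation}\label{eq:schrodinger}
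\int e^{u(x)+u(y)}k(x,y)\,d\mu(y)=1\quad\text{for all }x
\end{equation}
has exactly one continuous solution $u$, on $\R^d$ or on any compact set containing the support of $\mu$ \cite{FSV19,GKRS24}. It is smooth, and $\eps u$ is the EOT potential of $(\mu,\mu)$. Set
\[
\alpha=e^u\mu,\qquad \beta=e^{-u}=\int k(\cdot,y)\,d\alpha(y),\qquad Kh(x)=\int e^{u(x)+u(y)}k(x,y)h(y)\,d\mu(y).
\]
The operator $K$ is Markov and self-adjoint on $L^2(\mu)$, and $0\le K\le I$ because $k$ is positive definite. Its kernel is bounded below on the support of $\mu$, so $I-K$ is invertible on $L_0^2(\mu)$.

\subsection{Sinkhorn geodesic distance}
Let $\calX\subset\R^d$ be compact, and let $\calH$ be the reproducing kernel Hilbert space of $k$ on $\calX$. Along a path $(\mu_t)$, the objects above carry a subscript $t$, and a dot denotes the derivative in $t$.

\begin{definition}[\cite{LLMST24}]
A path $(\mu_t)_{t\in[0,1]}$ in $\calP(\calX)$ is \emph{admissible} if $t\mapsto\beta_t\in\calH$ is absolutely continuous with square integrable derivative. Its squared speed is
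\begin{equation}\label{eq:tensor}
\sg_t=\frac\eps2\Big(\|\dot\beta_t\|_\calH^2+2\big\langle\dot\beta_t/\beta_t,(I-K_t)^{-1}(\dot\beta_t/\beta_t)\big\rangle_{L^2(\mu_t)}\Big).
\end{equation}
The \emph{Sinkhorn geodesic distance} is given by $\sd_\eps^\calX(\mu_0,\mu_1)^2=\inf\int_0^1\sg_t\,dt$, the infimum being over admissible paths from $\mu_0$ to $\mu_1$.
\end{definition}

It is shown in \cite{LLMST24} that $\sd_\eps^\calX$ is a finite metric, that the infimum is attained, and that $\bar\sS_\eps(\mu_0,\mu_t)/t^2\to\sg_0$ along sufficiently regular paths. Of these facts, our proofs use only the triangle inequality. Rescaling time shows that every admissible path satisfies
\begin{equation}\label{eq:subpath}
\sd_\eps^\calX(\mu_r,\mu_t)^2\le(t-r)\int_r^t\sg_\tau\,d\tau,\qquad r<t.
\end{equation}

\subsection{The bridge}
Let $\gamma(z)=(2\pi\sigma^2)^{-d/4}e^{-|z|^2/(4\sigma^2)}$, so that $\gamma^2$ is the density of $N(0,\sigma^2I)$. Completing the square gives
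\begin{equation}\label{eq:gauss}
\gamma(z-x)\gamma(z-y)=k(x,y)\,\gamma\Big(z-\frac{x+y}2\Big)^2.
\end{equation}
Define
\[
\psi=\gamma*\alpha,\qquad d\nu=\psi^2dz,\qquad p_x(z)=e^{u(x)}\gamma(z-x)\psi(z).
\]
Since $\gamma*\psi=\beta$, the function $p_x$ is a probability density for every $x\in\R^d$. The \emph{bridge} of $\mu$ is the random triple $(X,Z,Y)$ with law
\begin{equation}\label{eq:bridge}
e^{u(x)+u(y)}\gamma(z-x)\gamma(z-y)\,d\mu(x)\,dz\,d\mu(y).
\end{equation}
We have $X,Y\sim\mu$ and $Z\sim\nu$, and $Z$ has density $p_X$ given $X$. Given $Z$, the variables $X$ and $Y$ are independent and identically distributed. By \eqref{eq:gauss},
\[
Z=\tfrac12(X+Y)+\sigma\xi,\qquad \xi\sim N(0,I)\text{ independent of }(X,Y).
\]
Let $A:L^2(\mu)\to L^2(\nu)$ be given by $Ah(Z)=\E[h(X)\mid Z]$. Then
\[
Ah=\gamma*(h\alpha)/\psi,\qquad A^*b=\gamma*(b\psi)/\beta,\qquad K=A^*A.
\]
We also put $D=X-Y$, $\kappa(\mu)=\|X-\E[Y\mid X]\|_2$, and
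\begin{equation}\label{eq:Xi}
\Xi=\nabla_x\log p_x(Z)\big|_{x=X}=\frac{Z-X}{2\sigma^2}+\nabla u(X)=\frac{Z-\E[Z\mid X]}{2\sigma^2}.
\end{equation}
The next lemma is proved in Appendix~\ref{sec:aux}. Its bounds do not depend on the support of $\mu$.

\begin{lemma}[Properties of the bridge]\label{lem:bridge}
\ \begin{enumerate}
\item[(i)] For $0\le\lambda<1$ we have $\E e^{\lambda|D|^2/\eps}\le(1-\lambda)^{-d/2}$. In particular, $\E|D|^2\le d\eps/2$ and $\E|D|^4\le C_d\eps^2$. For each $a>0$, $\E e^{a\sigma|\Xi|}$ is bounded by a constant depending only on $a$ and $d$.
\item[(ii)] $\kappa(\mu)\le\min\{\frac12\sqrt{d\eps},\frac\eps4\sqrt{\calI(\mu)}\}$.
\item[(iii)] A path in $\calP(\calX)$ is admissible if and only if $t\mapsto\psi_t\in L^2(\R^d)$ is absolutely continuous with square integrable derivative. In that case $\alpha_t$ and $\mu_t$ are weakly continuous. Wherever $\dot\psi_t$ exists, the function $b_t=2\dot\psi_t/\psi_t$ belongs to $L_0^2(\nu_t)$, and
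\begin{equation}\label{eq:tensor2}
\sg_t=\sigma^2\Big(\|b_t\|^2_{L^2(\nu_t)}+2\big\langle A_t^*b_t,(I-K_t)^{-1}A_t^*b_t\big\rangle_{L^2(\mu_t)}\Big).
\end{equation}
\end{enumerate}
\end{lemma}

Formula \eqref{eq:tensor2} does not involve $\calX$. The set enters the distance only by restricting where paths may go.

\section{Main results}\label{sec:main}

\subsection{Comparison with the Wasserstein distance}
The first main result is a pair of nonasymptotic inequalities.

\begin{theorem}[Two-sided comparison]\label{thm:comparison}
Let $\calX\subset\R^d$ be compact, $\eps>0$, and $\mu_0,\mu_1\in\calP(\calX)$. Write $W=\sW_2(\mu_0,\mu_1)$.
\begin{enumerate}
\item[(i)] $\sd_\eps^\calX(\mu_0,\mu_1)\ge\sW_2(\tilde\mu_0,\tilde\mu_1)$.
\item[(ii)] If $\calX$ is convex, then $\sd_\eps^\calX(\mu_0,\mu_1)^2\le W^2+\frac12W\big(\kappa(\mu_0)+\kappa(\mu_1)\big)$.
\end{enumerate}
\end{theorem}

\begin{corollary}[Rate of convergence]\label{cor:rate}
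If $\calX$ is compact and convex, then \eqref{eq:intro} holds for all $\eps>0$ and all $\mu_0,\mu_1\in\calP(\calX)$. Moreover,
\[
\big|\sd_\eps^\calX(\mu_0,\mu_1)-\sW_2(\mu_0,\mu_1)\big|\le\frac\eps4\Big(\sqrt{\calI(\mu_0)}+\sqrt{\calI(\mu_1)}\Big).
\]
\end{corollary}

The worst-case order cannot be improved, even for measures that do not depend on $\eps$.

\begin{proposition}[Optimality of the rate]\label{prop:sharp}
Let $\calX=[-1,1]^d$ and $\mu_0=\delta_0$, and let $\mu_1$ be uniform on $\{-1,1\}^d$. There is a universal constant $c>0$ such that
\[
\sd_\eps^\calX(\mu_0,\mu_1)\le\sW_2(\mu_0,\mu_1)-c\sqrt{d\eps}\qquad\text{for all }d\ge1\text{ and }0<\eps\le1.
\]
\end{proposition}

The tensor itself converges on smooth gradient fields, at every base measure.

\begin{proposition}[Limit of the tensor]\label{prop:tensor}
Let $\phi\in\calC_c^\infty(\R^d)$, let $\mu$ be compactly supported, and set $\mu_t=(\mathrm{id}+t\nabla\phi)_\#\mu$. Then $|\sg_0-\int|\nabla\phi|^2d\mu|\le C\eps$, where $C$ depends only on $d$ and $\phi$.
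\end{proposition}

\begin{remark}[Comparison with \cite{LLMST24}]\label{rem:LLMST}
That paper bounds $\sd_\eps^\calX$ above and below by multiples of $\|\beta_0-\beta_1\|_\calH$. Since $\|\beta_i\|_\calH=1$, its lower bound is at most of order $\sqrt\eps$, while the constant in its upper bound grows exponentially in $1/\eps$. These estimates identify the topology for fixed $\eps$ but do not determine the limit.
\end{remark}

\subsection{Limit theorem on nonconvex sets and point clouds}
Let $\rho_\calX(x,y)$ be the infimum of the lengths of curves in $\calX$ from $x$ to $y$. We assume in this subsection that
\begin{equation}\label{eq:assumption}
\calX\text{ is compact and }\rho_\calX\text{ is finite and continuous on }\calX\times\calX.
\end{equation}
Examples are closures of bounded connected Lipschitz domains and compact connected $\calC^1$ submanifolds. Let $\sW_{p,\calX}$ denote the $p$-Wasserstein distance for the metric $\rho_\calX$. Under \eqref{eq:assumption}, it metrizes weak convergence on $\calP(\calX)$.

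\begin{theorem}[Intrinsic limit]\label{thm:intrinsic}
Assume \eqref{eq:assumption}. Let $\calX_\eps\subset\calX$ be compact sets whose fill distance $\delta_\eps=\sup_{x\in\calX}\mathrm{dist}(x,\calX_\eps)$ is $o(\sqrt\eps)$ as $\eps\to0$.
\begin{enumerate}
\item[(i)] As $\eps\to0$,
\[
\sup_{\mu_0,\mu_1\in\calP(\calX_\eps)}\big|\sd_\eps^{\calX_\eps}(\mu_0,\mu_1)-\sW_{2,\calX}(\mu_0,\mu_1)\big|\to0.
\]
\item[(ii)] Let $\eps_n\to0$, and let $(\mu_t^n)$ be admissible paths in $\calP(\calX_{\eps_n})$ with
\[
\int_0^1\sg_t^n\,dt\le\sd_{\eps_n}^{\calX_{\eps_n}}(\mu_0^n,\mu_1^n)^2+o(1).
\]
Then every subsequence has a further subsequence that converges in $\sW_2$, uniformly in $t$, to a constant-speed geodesic of $\sW_{2,\calX}$.
\end{enumerate}
\end{theorem}

The choice $\calX_\eps=\calX$ is allowed. Since $\calP(\calX_\eps)$ becomes dense in $\calP(\calX)$, part (i) gives Gromov--Hausdorff convergence of the metric spaces. On a nonconvex set, $\bar\sS_\eps$ still converges to the Euclidean $\sW_2^2$, so the divergence and its geodesic distance have different limits.

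\begin{example}[Random point clouds]
Let $\calX$ be a closed connected $m$-dimensional $\calC^2$ submanifold. Draw $n$ independent points from a density on $\calX$ that is bounded below. Their fill distance is almost surely $O((\log n/n)^{1/m})$. Hence the Sinkhorn geometry of the sample converges almost surely to the Wasserstein geometry of $\calX$ whenever $\eps_n\to0$ and $n\eps_n^{m/2}/\log n\to\infty$. No correction for the sampling density is needed.
\end{example}

\begin{proposition}[Optimality of the mesh condition]\label{prop:lattice}
Fix $c>0$, and let $\calX=[0,1]^d$ and $\calX_\eps=\calX\cap c\sqrt\eps\,\mathbb Z^d$. Put $a=\sqrt2\pi/c$. Then all $\mu_0,\mu_1\in\calP(\calX_\eps)$ satisfy
\[
\sd_\eps^{\calX_\eps}(\mu_0,\mu_1)\ge\big(1-2a^2e^{-a^2}\big)^{-1/2}\Big|\int x_1\,d(\mu_1-\mu_0)\Big|.
\]
In particular, the conclusion of Theorem~\ref{thm:intrinsic}\,(i) fails for these sets.
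\end{proposition}

\begin{remark}[Comparison with \cite{GKM20}]
For finite-volume transport distances, the asymptotic lower bound by $\sW_2$ essentially requires an isotropy condition on the mesh. Here the lower bound holds on every compact set by Theorem~\ref{thm:comparison}\,(i), and the upper bound depends on the point cloud only through its fill distance.
\end{remark}

\section{Differentiability of EOT potentials and the metric tensor}\label{sec:diff}

\subsection{Differentiability of EOT potentials}
The following is a symmetric version of the differentiability result of \cite{GKRS24}; see also \cite{CCL24,LLMST24}. We include a proof because our paths change their supports. Let $\calB$ be a closed ball containing all the supports. Call a path \emph{regular} if it is continuously differentiable in $\calC^2(\calB)^*$.

\begin{lemma}[Linearized Schr\"odinger system]\label{lem:diff}
Along a regular path, $u_t$ and $\psi_t$ are continuously differentiable in $\calC^2(\calB)$ and $L^2(\R^d)$, respectively. In particular, the path is admissible. At any time, the function $q(z)=\dot\mu\big(e^u\gamma(z-\cdot)\big)/\psi(z)$ belongs to $L^2(\nu)$, and
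\begin{equation}\label{eq:linearized}
(I+K)\dot u=-A^*q,\qquad b=2q+2A\dot u.
\end{equation}
\end{lemma}

\subsection{A variational formula for the tensor}
Fix an admissible path and a time at which $\dot\psi$ exists, and drop the subscript $t$. A \emph{score} is a square integrable random variable $s$, defined together with the bridge, such that
\[
\E[s\mid Z]=b(Z),\qquad \E[s\m\mid X]=\E[s\mid Y]=0.
\]
Thus $s$ describes a perturbation of the bridge that moves $\nu$ as the path does and fixes the laws of both endpoints.

\begin{proposition}[The tensor as a least Fisher information]\label{prop:variational}
We have $\sg=\sigma^2\min\E s^2$, the minimum being over all scores. Consequently, for all $\theta\in L^2(\nu)$ and $h\in L^2(\mu)$,
\begin{equation}\label{eq:dual}
\Big|\int\theta b\,d\nu\Big|\le\frac{\sqrt\sg}\sigma\,\|\theta(Z)-h(X)-h(Y)\|_2.
\end{equation}
\end{proposition}

To construct scores, it is convenient to label the particles. Let $(\Omega,\eta)$ be a probability space, and let $x:\Omega\to\R^d$ satisfy $x_\#\eta=\mu$. Replacing $\mu$ by $\eta$ in \eqref{eq:bridge} gives a triple $(\omega,Z,\omega')$ for which $X=x(\omega)$ and $Y=x(\omega')$ form the bridge with $Z$. The labels have law $\eta$, are independent and identically distributed given $Z$, and are independent of $\xi$. The conditional law of $(Z,\omega')$ given $\omega$ depends only on $X$. A prime on a random variable means that $\omega$ is replaced by $\omega'$.

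\begin{proposition}[Upper bound on the tensor]\label{prop:upper}
Consider a regular path at a fixed time. Suppose that $\zeta=\zeta(\omega,Z)$ is square integrable, that $\E[\zeta\mid\omega]=0$, and that
\begin{equation}\label{eq:zeta}
\dot\mu\big(x\mapsto p_x(z)\big)=\int\zeta(\omega,z)\,p_{x(\omega)}(z)\,d\eta(\omega)\quad\text{for all }z.
\end{equation}
Then $\sqrt\sg\le\sigma\|\zeta+\zeta'+h(X)+h(Y)\|_2$ for every $h\in L^2(\mu)$. In particular, for every Lipschitz field $v:\R^d\to\R^d$,
\begin{equation}\label{eq:transport}
\sqrt\sg\le\Big(\int|v|^2d\mu+C_d\,\mathrm{Lip}(v)^2\eps\Big)^{1/2}+2\sigma\|\zeta-v(X)\cdot\Xi\|_2.
\end{equation}
\end{proposition}

\begin{proposition}[Lower bound on the tensor]\label{prop:lower}
Let $(\mu_t)$ be admissible and $\phi\in\calC_c^\infty(\R^d)$. Then $t\mapsto\int\phi\,d\tilde\mu_t$ is absolutely continuous. At every time at which $\dot\psi_t$ exists,
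\begin{equation}\label{eq:lower}
\Big|\frac d{dt}\int\phi\,d\tilde\mu_t\Big|\le\sqrt{\sg_t}\,\|\nabla\phi\|_{L^2(\tilde\mu_t)}.
\end{equation}
\end{proposition}

\section{Proofs for Sections \ref{sec:main} and \ref{sec:diff}}\label{sec:proofs}

\subsection{Proof of Lemma \ref{lem:diff}}
Define $\Psi:\calC^2(\calB)^*\times\calC^2(\calB)\to\calC^2(\calB)$ by
\[
\Psi(m,f)(x)=e^{f(x)}\,m\big(k(x,\cdot)e^f\big)-1.
\]
This map is smooth, since $\calC^2(\calB)$ is a Banach algebra and $k$ is smooth. It vanishes at $(\mu,u)$, where its derivative in $f$ is $I+K$. The operator $K$ maps $\calC^2(\calB)$ boundedly into $\calC^3(\calB)$, so it is compact on $\calC^2(\calB)$. If $h+Kh=0$, then $h=0$ $\mu$-a.e.\ because $K\ge0$ on $L^2(\mu)$. It follows that $Kh=0$ and $h=0$ on all of $\calB$. By the Fredholm alternative, $I+K$ is invertible.

The implicit function theorem now gives a smooth solution map near $\mu$. By uniqueness in \eqref{eq:schrodinger}, it returns the potential at every nearby probability measure. Hence $u_t$ is continuously differentiable, and
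\[
(I+K)\dot u(x)=-e^{u(x)}\dot\mu\big(k(x,\cdot)e^u\big)=-e^{u(x)}\gamma*(q\psi)(x)=-A^*q(x).
\]
The function $z\mapsto\|\gamma(z-\cdot)\|_{\calC^2(\calB)}$ is square integrable. Therefore $q\psi\in L^2(\R^d)$, and $\psi_t(z)=\mu_t(e^{u_t}\gamma(z-\cdot))$ is continuously differentiable in $L^2(\R^d)$, with $\dot\psi=q\psi+\gamma*(\dot u\alpha)$. Dividing by $\psi/2$ gives the formula for $b$. \qed

\subsection{Proofs of Propositions \ref{prop:variational} and \ref{prop:upper}}
\begin{proof}[Proof of Proposition \ref{prop:variational}]
Set $h_*=(I-K)^{-1}A^*b$, $\theta_*=b+2Ah_*$, and $s_*=\theta_*(Z)-h_*(X)-h_*(Y)$. Then $\E[s_*\mid Z]=b(Z)$, and
\[
\E[s_*\mid X]=(A^*b+2Kh_*-h_*-Kh_*)(X)=0.
\]
By symmetry $\E[s_*\mid Y]=0$, so $s_*$ is a score. For every score $s$,
\[
\E[ss_*]=\langle b,\theta_*\rangle_{L^2(\nu)}=\|b\|_{L^2(\nu)}^2+2\langle A^*b,h_*\rangle_{L^2(\mu)}=\sg/\sigma^2.
\]
Taking $s=s_*$ shows that $\sigma^2\E s_*^2=\sg$, and the Cauchy--Schwarz inequality shows that $s_*$ is minimal. Finally, $\int\theta b\,d\nu=\E[s_*(\theta(Z)-h(X)-h(Y))]$, which gives \eqref{eq:dual}.
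\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Dividing \eqref{eq:zeta} by $\psi(z)^2$ shows that $\E[\zeta\mid Z]=q(Z)$, and the same holds for $\zeta'$. By conditional independence, $\E[\zeta'\mid X]=A^*q(X)$. Let
\[
s=\zeta+\zeta'+\dot u(X)+\dot u(Y).
\]
By \eqref{eq:linearized}, $\E[s\mid Z]=b(Z)$ and $\E[s\mid X]=(A^*q+\dot u+K\dot u)(X)=0$. By symmetry, $s$ is a score. It is orthogonal to every function of $X$ and every function of $Y$. Hence $\sqrt\sg\le\sigma\|s\|_2\le\sigma\|\zeta+\zeta'+h(X)+h(Y)\|_2$ for every $h$.

Since $Z-X=\sigma\xi-D/2$ and $Z-Y=\sigma\xi+D/2$, any vectors $V,V'$ satisfy
\begin{equation}\label{eq:algebra}
\frac{V\cdot(Z-X)+V'\cdot(Z-Y)}{2\sigma^2}=\frac{\xi\cdot(V+V')}{2\sigma}-\frac{D\cdot(V-V')}{4\sigma^2}.
\end{equation}
Take $V=v(X)$, $V'=v(Y)$, and $h=-v\cdot\nabla u$. By \eqref{eq:Xi}, the left side of \eqref{eq:algebra} equals $V\cdot\Xi+V'\cdot\Xi'+h(X)+h(Y)$. The two terms on the right are orthogonal, so $\sigma^2$ times the second moment is at most
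\[
\tfrac14\E|V+V'|^2+\frac{\mathrm{Lip}(v)^2}{16\sigma^2}\E|D|^4\le\int|v|^2d\mu+C_d\,\mathrm{Lip}(v)^2\eps.
\]
The triangle inequality gives \eqref{eq:transport}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:lower}}\label{sec:proof-lower}
The proof rests on reflecting the endpoints through the midpoint:
\begin{equation}\label{eq:reflection}
2Z-Y=X+2\sigma\xi,\qquad 2Z-X=Y+2\sigma\xi.
\end{equation}
Both variables have law $\tilde\mu$. Put $F(x)=\E\phi(x+2\sigma\xi)$, so that $\int\phi\,d\tilde\mu=\int F\,d\mu$. We proceed in two steps.

\underline{Step 1}. We first compute the derivative. For finite signed measures $m,m'$ on $\calX$, define
\[
Q(m,m')=\iint F(x)k(x,y)\,dm(x)\,dm'(y),\qquad \Theta_{m'}(z)=\int\phi(2z-y)\gamma(z-y)\,dm'(y).
\]
By \eqref{eq:gauss}, $\int\phi(2z-y)\gamma(z-x)\gamma(z-y)\,dz=F(x)k(x,y)$. Thus $Q$ has two representations as an inner product in $L^2(\R^d)$:
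\[
Q(m,m')=\langle\gamma*m,\Theta_{m'}\rangle=\langle\gamma*(Fm),\gamma*m'\rangle.
\]
We have $\int F\,d\mu_t=Q(\alpha_t,\alpha_t)$. Using the first representation for $Q(\alpha_t-\alpha_r,\alpha_t)$ and the second for $Q(\alpha_r,\alpha_t-\alpha_r)$, we get
\[
\int F\,d(\mu_t-\mu_r)=\big\langle\psi_t-\psi_r,\ \Theta_{\alpha_t}+\gamma*(F\alpha_r)\big\rangle.
\]
The second factor is continuous in $(r,t)$ with values in $L^2(\R^d)$, because $\alpha_t$ is weakly continuous and supported in $\calX$. This proves absolute continuity. At a time where $\dot\psi$ exists,
\begin{equation}\label{eq:derivative}
\frac d{dt}\int\phi\,d\tilde\mu_t=\frac12\int(\vartheta+AF)\,b\,d\nu,\qquad \vartheta(Z):=\frac{\Theta_\alpha(Z)}{\psi(Z)}=\E[\phi(2Z-Y)\mid Z].
\end{equation}

\underline{Step 2}. We apply \eqref{eq:dual} with $\theta=\vartheta+AF$ and $h=F$. The residual is
\[
R=(\vartheta-AF)(Z)-\big[F(X)-AF(Z)\big]-\big[F(Y)-AF(Z)\big].
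\]
Its three terms are orthogonal, since $X$ and $Y$ are independent given $Z$. For the same reason, and by \eqref{eq:reflection}, $A^*\vartheta(X)=\E[\phi(2Z-Y)\mid X]=F(X)$. With norms in $L^2(\nu)$ or $L^2(\mu)$,
\[
\E R^2=\big(\|\vartheta\|^2-2\|F\|^2+\|AF\|^2\big)+2\big(\|F\|^2-\|AF\|^2\big)=\|\vartheta\|^2-\|AF\|^2.
\]
Conditional independence also gives $\|AF\|^2=\E[F(X)F(Y)]$ and
\[
\|\vartheta\|^2=\E[\phi(2Z-Y)\phi(2Z-X)]=\E[\phi(X+2\sigma\xi)\phi(Y+2\sigma\xi)].
\]
Since $\xi$ is independent of $(X,Y)$, we conclude that
\begin{align*}
\E R^2&=\E\big[(\phi(X+2\sigma\xi)-F(X))(\phi(Y+2\sigma\xi)-F(Y))\big]\\
&\le\E\big[(\phi(X+2\sigma\xi)-F(X))^2\big]\le4\sigma^2\int|\nabla\phi|^2d\tilde\mu.
\end{align*}
The last step is the Gaussian Poincar\'e inequality. Combining this with \eqref{eq:dual} and \eqref{eq:derivative} proves \eqref{eq:lower}. \qed

\subsection{Proof of Theorem \ref{thm:comparison}}
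(i). Let $(\mu_t)$ be admissible, and put $E=\int_0^1\sg_t\,dt$. Let $\phi(t,x)$ be a finite sum of products of functions in $\calC_c^\infty((0,1))$ and $\calC_c^\infty(\R^d)$. Integration by parts in $t$, \eqref{eq:lower}, and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:weak}
\Big|\int_0^1\!\!\int\partial_t\phi\,d\tilde\mu_t\,dt\Big|\le\sqrt E\,\Big(\int_0^1\!\!\int|\nabla\phi|^2d\tilde\mu_t\,dt\Big)^{1/2}.
\end{equation}
By density, \eqref{eq:weak} holds for all $\phi\in\calC_c^\infty((0,1)\times\R^d)$. Lemma~\ref{lem:superposition}, applied on $\R^d$, yields $\sW_2(\tilde\mu_0,\tilde\mu_1)\le\sqrt E$. Take the infimum over paths.

(ii). Let $\eta$ be an optimal coupling of $\mu_0$ and $\mu_1$. For a label $\omega=(x_0,x_1)$, set
\[
V=x_1-x_0,\qquad x_t=x_0+tV,\qquad \mu_t=(x_t)_\#\eta.
\]
This path stays in $\calP(\calX)$ by convexity. It is regular, with $\dot\mu_t(f)=\int V\cdot\nabla f(x_t)\,d\eta$. Hence $\zeta=V\cdot\Xi$ satisfies the hypotheses of Proposition~\ref{prop:upper}.

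Let $U_t(\omega)=u_t(x_t(\omega))$. The pair of labels has density $e^{U_t+U_t'}k(x_t,x_t')$ with respect to $\eta\otimes\eta$. By Lemma~\ref{lem:diff}, this density is continuously differentiable in $t$, uniformly in the labels. Its logarithmic derivative is
\[
r=\dot U+\dot U'-\frac{D\cdot(V-V')}{4\sigma^2}.
\]
Both marginals of the pair equal $\eta$ at all times, so $\E[r\mid\omega]=\E[r\mid\omega']=0$. Since $\dot U=\dot u(X)+V\cdot\nabla u(X)$, equations \eqref{eq:Xi} and \eqref{eq:algebra} give
\[
\zeta+\zeta'+\dot u(X)+\dot u(Y)=\frac{\xi\cdot(V+V')}{2\sigma}+r.
\]
Therefore $\sg_t\le\frac14\E|V+V'|^2+\sigma^2\E r^2$.

The last term can be integrated exactly. Let $G(t)=\E[D\cdot(V-V')]$, computed under the bridge of $\mu_t$. As $D=x_t-x_t'$ has derivative $V-V'$,
\[
\dot G(t)=\E|V-V'|^2+\E[r\,D\cdot(V-V')]=\E|V-V'|^2-4\sigma^2\E r^2.
\]
The second equality holds because $r$ is orthogonal to $\dot U+\dot U'$. By the parallelogram law,
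\begin{equation}\label{eq:exact}
\sg_t\le\E|V|^2-\tfrac14\dot G(t)=W^2-\tfrac14\dot G(t).
\end{equation}
By symmetry, $G(t)=2\E[V\cdot D]=2\E[V\cdot(X-\E[Y\mid X])]$, so $|G(t)|\le2W\kappa(\mu_t)$. Integrating \eqref{eq:exact} over $[0,1]$ finishes the proof. \qed

\subsection{Proofs of Corollary \ref{cor:rate} and Propositions \ref{prop:sharp}--\ref{prop:lattice}}
\begin{proof}[Proof of Corollary \ref{cor:rate}]
Theorem~\ref{thm:comparison}\,(ii) gives $\sd_\eps^\calX\le W+\frac14(\kappa(\mu_0)+\kappa(\mu_1))$, and Lemma~\ref{lem:bridge}\,(ii) yields both upper bounds. The lower bounds follow from Theorem~\ref{thm:comparison}\,(i), the triangle inequality, and
\[
\sW_2(\mu,\tilde\mu)\le\min\Big\{\sqrt{d\eps/2},\ \tfrac\eps4\sqrt{\calI(\mu)}\Big\}.
\]
The first bound here is given by the obvious coupling. For the second, the densities $\rho_t$ of $\mu*N(0,\frac{t\eps}2I)$ solve the continuity equation with velocity $-\frac\eps4\nabla\log\rho_t$, and convolution does not increase Fisher information.
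\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Here $W=\sqrt d$, and the interpolant $\mu_t$ is uniform on $\{-t,t\}^d$. By symmetry, $u_t$ is constant on this set. Each coordinate of $X$ therefore differs from that of $Y$ with probability $(1+e^{4t^2/\eps})^{-1}$, and
\[
G(t)=4d\sqrt\eps\,f(t/\sqrt\eps),\qquad f(y)=\frac y{1+e^{4y^2}}.
\]
By \eqref{eq:exact}, $\sg_t\le d\,(1-f'(t/\sqrt\eps))$. One checks that $|f'|\le1$, and $\sqrt{1-y}\le1-y/2-y^2/12$ for $|y|\le1$. Summing \eqref{eq:subpath} over finer and finer partitions gives
\[
\sd_\eps^\calX(\mu_0,\mu_1)\le\sqrt d\int_0^1\sqrt{1-f'(t/\sqrt\eps)}\,dt\le\sqrt d-\frac{\sqrt{d\eps}}{12}\int_0^1f'(y)^2dy.
\]
We used $f(0)=0\le f(1/\sqrt\eps)$ and $\eps\le1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tensor}]
The path is regular. The upper bound is \eqref{eq:transport} with $v=\nabla\phi$ and $\zeta=v(X)\cdot\Xi$. For the lower bound, let $F$ be as in Section~\ref{sec:proof-lower}. By \eqref{eq:lower},
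\[
\sg_0\ge2\int\nabla F\cdot\nabla\phi\,d\mu-\int|\nabla\phi|^2d\tilde\mu.
\]
Convolution with $N(0,\frac\eps2I)$ changes $\nabla\phi$ and $|\nabla\phi|^2$ by $O(\eps)$ in the supremum norm, which gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lattice}]
Note that $a/\sigma=4\pi/(c\sqrt\eps)$. For a measure on $\calX_\eps$, the number $\frac a\sigma\cdot\frac12(X_1+Y_1)$ is a multiple of $2\pi$, so $\sin(aZ_1/\sigma)=\sin(a\xi_1)$. Set
\[
\theta(z)=z_1-\lambda\sigma\sin(az_1/\sigma),\qquad \lambda=2ae^{-a^2/2},\qquad h(x)=x_1/2.
\]
Then $\int\theta\,d\nu=\int x_1\,d\mu$ and $\theta(Z)-h(X)-h(Y)=\sigma(\xi_1-\lambda\sin(a\xi_1))$. We have $\E[\xi_1\sin(a\xi_1)]=ae^{-a^2/2}$ and $\E\sin^2(a\xi_1)\le\frac12$. The second moment of the residual is thus at most $\sigma^2(1-2a^2e^{-a^2})$.

Along an admissible path, $\theta\psi_t$ is continuous in $L^2(\R^d)$. Hence $\int\theta\,d\nu_t$ is absolutely continuous with derivative $\int\theta b_t\,d\nu_t$. Integrating \eqref{eq:dual} proves the inequality. For the last claim, take Dirac masses at $0$ and at lattice points on the first axis tending to $(1,0,\dots,0)$.
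\end{proof}

\subsection{Proof of Theorem \ref{thm:intrinsic}}
Let $P_\eps:\calX\to\calX_\eps$ be a Borel nearest-point map. A path in $\calP(\calX_\eps)$ may be unable to move mass continuously, so we transfer mass between nearby points instead.

\begin{lemma}\label{lem:discrete}
Let $\Lambda$ be a probability measure on $L$-Lipschitz curves $c:[0,1]\to\calX$, and let $\mu_t$ be the law of $c_t$. Let $v:[0,1]\times\R^d\to\R^d$ be bounded and Lipschitz. Then
\[
\sd_\eps^{\calX_\eps}\big((P_\eps)_\#\mu_0,(P_\eps)_\#\mu_1\big)\le\|v_t(c_t)\|_{L^2(dt\otimes\Lambda)}+C_d\|\dot c_t-v_t(c_t)\|_{L^4(dt\otimes\Lambda)}+o(1)
\]
as $\eps\to0$. For fixed $L$ and $v$, the term $o(1)$ is uniform in $\Lambda$.
\end{lemma}

\begin{proof}
Choose $\tau=\tau_\eps$ with $1/\tau\in\mathbb N$, $\delta_\eps=o(\tau)$, and $\tau=o(\sqrt\eps)$. Put $x^j=P_\eps(c_{j\tau})$ and $J_j=[j\tau,(j+1)\tau]$. For $t=(j+\lambda)\tau\in J_j$, define
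\[
\mu^\eps_t=(1-\lambda)\,x^j_\#\Lambda+\lambda\,x^{j+1}_\#\Lambda.
\]
This path lies in $\calP(\calX_\eps)$ and is regular on each $J_j$, so it is admissible.

Fix $t\in J_j$. Use the label $\omega=(c,i)$, where $c\sim\Lambda$ and $i$ is an independent Bernoulli$(\lambda)$ variable, and let $x(\omega)=x^{j+i}$. Set
\[
\zeta(\omega,z)=\frac{p_{x^{j+1}}(z)-p_{x^j}(z)}{\tau\,p_{x(\omega)}(z)},\qquad w=x^{j+1}-x^j.
\]
Then \eqref{eq:zeta} holds. Also $\E[\zeta\mid\omega]=0$, because every $p_x$ is a probability density. For small $\eps$, we have $|w|\le\ell:=(L+2)\tau\le\sigma$.

We next linearize $\zeta$. Let $\chi=(-1)^iw\cdot\Xi$, so that $\E[\chi\mid\omega]=0$. As a function of $z$, the ratio $p_{x+y}(z)/p_x(z)$ is proportional to $e^{y\cdot z/(2\sigma^2)}$. Normalizing it gives
\[
(-1)^i\tau\zeta=\frac{e^\chi}{\E[e^\chi\mid\omega]}-1.
\]
Let $\varrho=e^\chi-1-\chi$. Then $0\le\varrho\le\chi^2e^{|\chi|}$ and $\E[e^\chi\mid\omega]=1+\E[\varrho\mid\omega]$. Hence
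\[
|\tau\zeta-w\cdot\Xi|\le\varrho+e^\chi\,\E[\varrho\mid\omega].
\]
Since $|\chi|\le(\ell/\sigma)\,\sigma|\Xi|$, H\"older's inequality and Lemma~\ref{lem:bridge}\,(i) bound the $L^2$ norm of the right side by $C_d\ell^2/\sigma^2$. In particular, $\zeta$ is square integrable, and
\[
\sigma\|\zeta-v_t(X)\cdot\Xi\|_2\le C_d\|w/\tau-v_t(X)\|_4+C_d\frac{\ell^2}{\tau\sigma}.
\]
The last term is $O(\tau/\sigma)=o(1)$. Moreover, $|X-c_r|\le\ell$ for all $r\in J_j$, so
\[
|w/\tau-v_t(X)|\le\frac1\tau\int_{J_j}|\dot c_r-v_r(c_r)|\,dr+\frac{2\delta_\eps}\tau+O(\tau).
\]
By \eqref{eq:transport} and Jensen's inequality,
\[
\sqrt{\sg_t}\le\|v_t(c_t)\|_{L^2(\Lambda)}+C_d\Big(\frac1\tau\int_{J_j}\!\int|\dot c_r-v_r(c_r)|^4d\Lambda\,dr\Big)^{1/4}+o(1),
\]
uniformly in $t$ and $\Lambda$. Taking the $L^2(dt)$ norm proves the lemma.
\end{proof}

We now prove the theorem. Let $\eps_n\to0$ and $\mu_0^n,\mu_1^n\in\calP(\calX_{\eps_n})$, and abbreviate $\sd_n=\sd_{\eps_n}^{\calX_{\eps_n}}$ and $P_n=P_{\eps_n}$. By compactness, we may assume that $\mu_i^n\to\mu_i$ weakly. Write $W=\sW_{2,\calX}(\mu_0,\mu_1)$. Since $\sW_{2,\calX}$ is weakly continuous, part (i) follows once we show that $\sd_n(\mu_0^n,\mu_1^n)\to W$.

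\underline{Step 1}. We prove the upper bound. Under \eqref{eq:assumption}, $(\calX,\rho_\calX)$ is a compact geodesic space; let $L$ be its diameter. By measurable selection, any coupling lifts to a measure on constant-speed geodesics, which satisfy $|\dot c_t|=\rho_\calX(c_0,c_1)\le L$ for a.e.\ $t$.

Lift a $\sW_{2,\calX}$-optimal coupling of $\mu_0$ and $\mu_1$, and let $\bar v_t(c_t)=\E[\dot c_t\mid c_t]$. The time marginals solve the continuity equation with velocity $\bar v$, where $|\bar v|\le L$ and the kinetic energy is at most $W^2$. Lemma~\ref{lem:superposition} provides a measure $\Lambda$ on $L$-Lipschitz curves in $\calX$ with the same marginals and with $\dot c_t=\bar v_t(c_t)$. Bounded Lipschitz fields approximate $\bar v$ in $L^4$ of the law of $(t,c_t)$. Lemma~\ref{lem:discrete} therefore gives
\[
\limsup_n\sd_n\big((P_n)_\#\mu_0,(P_n)_\#\mu_1\big)\le W.
\]
Next, apply Lemma~\ref{lem:discrete} with $v=0$ to the lift of a $\sW_{4,\calX}$-optimal coupling of $\mu_i^n$ and $\mu_i$. As $P_n$ fixes $\calX_{\eps_n}$,
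\[
\sd_n\big(\mu_i^n,(P_n)_\#\mu_i\big)\le C_d\sW_{4,\calX}(\mu_i^n,\mu_i)+o(1)\to0.
\]
The triangle inequality yields $\limsup_n\sd_n(\mu_0^n,\mu_1^n)\le W$.

\underline{Step 2}. We prove the lower bound and part (ii). Take paths $(\mu_t^n)$ as in (ii), and put $E_n=\int_0^1\sg_t^n\,dt$. By Step 1, every subsequence has a further subsequence along which $E_n\to E\le W^2$. Theorem~\ref{thm:comparison}\,(i) and \eqref{eq:subpath} give
\[
\sW_2(\mu_r^n,\mu_t^n)\le\sqrt{E_n|t-r|}+\sqrt{2d\eps_n}.
\]
Since $\calP(\calX)$ is compact, the diagonal argument of the Arzel\`a--Ascoli theorem gives a subsequence converging uniformly to a continuous path $(\mu_t)$ in $\calP(\calX)$. The smoothed paths $(\tilde\mu_t^n)$ have the same limit. Passing to the limit in \eqref{eq:weak} shows that it holds with $\mu_t$ in place of $\tilde\mu_t$.

By Lemma~\ref{lem:superposition}, there is a function $e\ge0$ such that
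\[
\int_0^1e^2\,dt\le E,\qquad \sW_{2,\calX}(\mu_r,\mu_t)\le\int_r^te\quad\text{for }r<t.
\]
Thus $W\le\int_0^1e\le\sqrt E\le W$. It follows that $E=W^2$, which proves the lower bound. Equality in the Cauchy--Schwarz inequality forces $e=W$ a.e., so $(\mu_t)$ is a constant-speed geodesic. \qed

\section{Discussions}\label{sec:discussion}
The Sinkhorn geodesic distance converges to the Wasserstein distance, with worst-case error of exact order $\sqrt{d\eps}$ on convex sets. Two questions are not settled here.

\subsection{The critical mesh size}
Proposition~\ref{prop:lattice} shows that moving mass is strictly more expensive on a lattice of spacing $c\sqrt\eps$ than in the continuum. We do not know whether the distances converge in this regime, or what the homogenized cost is. We also give no rate in Theorem~\ref{thm:intrinsic}.

\subsection{Other costs}
The distance of \cite{LLMST24} is defined for general positive definite kernels. Proposition~\ref{prop:variational} extends whenever the kernel factors through a positive feature map, as the heat kernel of a manifold does. The reflection \eqref{eq:reflection}, on the other hand, is Euclidean, and our limit theorems cover only the quadratic cost on subsets of $\R^d$.

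\appendix

\section{Auxiliary proofs}\label{sec:aux}

\subsection{Proof of Lemma \ref{lem:bridge}}
(i). Let $\hat\alpha(y)=\int e^{ix\cdot y}d\alpha(x)$. By Fourier inversion,
\begin{align*}
\E e^{\lambda|D|^2/\eps}&=\iint e^{-(1-\lambda)|x-x'|^2/\eps}\,d\alpha(x)\,d\alpha(x')\\
&=(1-\lambda)^{-d/2}\Big(\frac\eps{4\pi}\Big)^{d/2}\int e^{-\frac{\eps|y|^2}{4(1-\lambda)}}|\hat\alpha(y)|^2dy.
\end{align*}
The last integral decreases in $\lambda$, and the whole expression equals $1$ at $\lambda=0$. This proves the first bound. Differentiating it at $\lambda=0$ gives the second moment, and $\lambda=\frac12$ gives the fourth.

Let $N=|Z-X|/(2\sigma)$. Then $N\le|\xi|/2+|D|/(4\sigma)$, so its exponential moments are bounded in terms of $d$. By \eqref{eq:Xi}, $\sigma|\Xi|\le N+\E[N\mid X]$. The Cauchy--Schwarz and Jensen inequalities give $\E e^{a\sigma|\Xi|}\le\E e^{2aN}$.

(ii). Apply $(I-K)^2\le I-K$ to the coordinate functions:
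\[
\kappa(\mu)^2\le\sum_{i=1}^d\langle x_i,(I-K)x_i\rangle_{L^2(\mu)}=\tfrac12\E|D|^2\le d\eps/4.
\]
Now suppose that $\mu$ has density $\rho$ and $\calI(\mu)<\infty$. Differentiating $e^{-u}=\int k(\cdot,y)\,d\alpha(y)$ gives $\nabla u(X)=\frac2\eps(X-\E[Y\mid X])$. Moving the derivative onto $e^u\rho\in W^{1,1}(\R^d)$ instead gives $-\nabla u=K(\nabla u+\nabla\log\rho)$. Thus $\nabla u=-(I+K)^{-1}K\nabla\log\rho$. Since $0\le(I+K)^{-1}K\le\frac12$, we get $\kappa(\mu)\le\frac\eps4\sqrt{\calI(\mu)}$.

(iii). We have $k(x,y)=\langle\gamma(\cdot-x),\gamma(\cdot-y)\rangle_{L^2}$. Hence $f\mapsto(\gamma*f)|_\calX$ is an isometry from the closed span of $\{\gamma(\cdot-x):x\in\calX\}$ onto $\calH$, and it sends $\psi$ to $\beta$. This proves the equivalence. It also gives
\[
\|\dot\beta\|_\calH^2=\tfrac14\|b\|_{L^2(\nu)}^2,\qquad \dot\beta/\beta=\tfrac12A^*b,
\]
which turns \eqref{eq:tensor} into \eqref{eq:tensor2}. Differentiating $\|\psi_t\|_{L^2}=1$ shows that $b$ has mean zero.

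Finally, $\alpha_t(\calX)^2\min_{\calX\times\calX}k\le1$, so the measures $\alpha_t$ lie in a weakly compact set. On that set the map $\alpha\mapsto\gamma*\alpha\in L^2(\R^d)$ is continuous and injective, and so has a continuous inverse. Thus $\alpha_t$ is weakly continuous. The same holds for $\mu_t=\beta_t\alpha_t$, because $\beta_t=\gamma*\psi_t$ is continuous in the supremum norm. \qed

\section{Technical tools}

\begin{lemma}[Superposition]\label{lem:superposition}
Let $S\subset\R^d$ be closed, and let $(\mu_t)_{t\in[0,1]}$ be a weakly continuous path in $\calP(S)$.
\begin{enumerate}
\item[(i)] If \eqref{eq:weak} holds for all $\phi\in\calC_c^\infty((0,1)\times\R^d)$ with $\mu_t$ in place of $\tilde\mu_t$, then there is a Borel field $v$ with $\partial_t\mu_t+\mathrm{div}(\mu_tv_t)=0$ and $\int_0^1\!\int|v_t|^2d\mu_t\,dt\le E$.
\item[(ii)] Let $v$ be any Borel field of finite kinetic energy that satisfies this equation. Then there is a probability measure $\Lambda$ on absolutely continuous curves in $S$ such that $c_t\sim\mu_t$ for all $t$, and $\dot c_t=v_t(c_t)$ for $(dt\otimes\Lambda)$-a.e.\ $(t,c)$. Consequently, $\sW_{2,S}(\mu_r,\mu_t)\le\int_r^t\|v_\tau\|_{L^2(\mu_\tau)}\,d\tau$ for $r<t$.
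\end{enumerate}
\end{lemma}

\begin{proof}
For (i), the functional $\nabla\phi\mapsto-\int_0^1\!\int\partial_t\phi\,d\mu_t\,dt$ is well defined and has norm at most $\sqrt E$ on a subspace of $L^2(d\mu_t\,dt;\R^d)$. The Riesz representation theorem gives $v$. For (ii), the existence of $\Lambda$ on curves in $\R^d$ is Theorem 8.2.1 of \cite{AGS08}. Almost every curve lies in $S$ at all rational times, and hence at all times. The last claim follows from $\rho_S(c_r,c_t)\le\int_r^t|\dot c_\tau|\,d\tau$ and Minkowski's inequality.
\end{proof}

\end{document}
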